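\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[utf8]{inputenc}

\title[Infinitesimal rigidity of the Thurston metric]{A short proof of the infinitesimal rigidity of the Thurston metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ml}{\mathcal{ML}}
\newcommand{\pml}{\mathcal{PML}}
\newcommand{\teich}{\mathcal{T}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
The Thurston norm on a single tangent space of Teichm\"uller space determines the underlying hyperbolic surface. We give a short proof of this theorem of Pan and of Huang, Ohshika and Papadopoulos, including all the exceptional surfaces. It uses neither Thurston's classification of the facets of the unit sphere nor any estimate for the size of a facet. On the one-cusped torus, we read off the lengths of curves from the chords of the unit cotangent circle.
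\end{abstract}

\maketitle

\section{Introduction}

Royden discovered that a closed Riemann surface can be recovered from the Teichm\"uller norm on one tangent space. This paper concerns the corresponding fact for Thurston's metric. Our conventions are as follows:
\begin{itemize}
\item $S=S_{g,n}$ is an orientable surface of negative Euler characteristic, with genus $g$ and $n$ punctures, and $\xi(S)=3g-3+n$;
\item $\teich(S)$ is the Teichm\"uller space of complete finite-area hyperbolic structures on $S$;
\item a \emph{curve} is an isotopy class of essential simple closed curves, and $\ell_x(\gamma)$ is the length of the curve $\gamma$ at $x\in\teich(S)$.
\end{itemize}
The Thurston metric \cite{Th} and its asymmetric norm on $T_x\teich(S)$ are
\[
d_{\Th}(x,y)=\sup_\gamma\,\log\frac{\ell_y(\gamma)}{\ell_x(\gamma)},
\qquad
\|v\|_{\Th}=\sup_\gamma\frac{d_x\ell(\gamma)(v)}{\ell_x(\gamma)},
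\]
where $\gamma$ runs over all curves. An \emph{isometry} between tangent spaces is a bijection $f$, not assumed linear, such that $\|f(u)-f(v)\|_{\Th}=\|u-v\|_{\Th}$ for all $u,v$.

\begin{theorem}[Infinitesimal rigidity]\label{main}
For $x,y\in\teich(S)$, the spaces $(T_x\teich(S),\|\cdot\|_{\Th})$ and $(T_y\teich(S),\|\cdot\|_{\Th})$ are isometric if and only if $(S,x)$ and $(S,y)$ are isometric. Moreover, every isometry between them that takes $0$ to $0$ is the derivative of an extended mapping class taking $x$ to $y$.
\end{theorem}

\subsection{Earlier proofs}

Dumas, Lenzhen, Rafi and Tao \cite{DLRT} proved the theorem for $S_{1,1}$. They estimate the lengths of the facets (top-dimensional faces) of the unit tangent sphere by computing twist parameters along stretch lines, and they use train tracks to locate sequences of Dehn twists among these facets.

The general case is due independently to Pan \cite{P} and to Huang, Ohshika and Papadopoulos \cite[Theorem~1.1]{HOP}. The proof in \cite{HOP} develops a theory of faces of convex bodies, computes stretch vectors explicitly, and refers to \cite{DLRT} for $S_{1,1}$ and $S_{0,4}$. Pan's proof is the shorter of the two. It recognises curves through Thurston's bijection between curves and facets \cite[Theorem~10.1]{Th}, a deep result resting on cataclysm coordinates (see \cite{OP2} for a recent extension). It then applies the rigidity of the curve complex and concludes with a brief additivity argument. For the exceptional surfaces, where that rigidity fails, it adapts the method of \cite{DLRT}.

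\subsection{The present proof}

We work in the cotangent space, and facets play no part. Three short arguments take their place.\medskip

\noindent\textsc{Distinguishing curves}: When $\xi(S)\geq2$, the disjointness relation alone singles out the curves among all measured laminations (Lemma~\ref{curves}). This replaces \cite[Theorem~10.1]{Th}. For the non-exceptional surfaces, the rest of our proof follows Pan's outline.\medskip

\noindent\textsc{Twisted lengths}: On $S_{1,2}$, the trace of one product of $2\times2$ matrices (Lemma~\ref{twist}) excludes the extra automorphisms of the curve complex.\medskip

\noindent\textsc{Length extraction}: On $S_{1,1}$, a single formula (Proposition~\ref{extraction}) both detects the curves on the unit cotangent circle and gives their lengths up to a common factor. It comes from the trigonometry of one triangle, and McShane's identity fixes the factor. The case of $S_{0,4}$ is equivalent.\medskip

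Several other ideas are borrowed. Lemma~\ref{disjoint} is Thurston's argument from the proof of \cite[Theorem~5.1]{Th}, used in both \cite{P} and \cite{HOP}. The zero sets in Lemma~\ref{curves} were used, through their dimensions, by Luo \cite{L2} and by Ohshika and Papadopoulos \cite{OP1}. The additivity argument is Pan's \cite[\S3]{P}, and a similar one appears in \cite{OP1}. The passage from $S_{1,2}$ to $S_{0,5}$ follows Luo, and the use of the Mazur--Ulam theorem follows \cite{HOP}. That exponentially small features of the unit sphere record lengths is the insight of \cite{DLRT}. The study of corners and flatness of a convex curve attached to a one-cusped torus goes back to McShane and Rivin \cite{MR}.

\subsection{Paper outline}
\begin{itemize}
\item Section~\ref{s:prelim} states the main results we quote and computes lengths of twisted curves.
\item Section~\ref{s:convex} recovers disjointness, curves and lengths from the co-norm.
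\item Section~\ref{s:rigidity} proves Theorem~\ref{main}.
\end{itemize}
For standard facts on laminations, see \cite{CB,PH}.

\section{Preliminaries}\label{s:prelim}

\subsection{Thurston's metric and co-norm}

Let $\ml(S)$ be the space of compactly supported measured laminations, $i(\cdot,\cdot)$ the intersection number, and $\pml(S)$ the projectivisation of $\ml(S)$, in which curves are dense.

\begin{theorem}[{Thurston \cite[Theorems~3.1 and~5.1]{Th}}]\label{thurston}
Let $x,y\in\teich(S)$.
\begin{enumerate}
\item If $x\neq y$, then $d_{\Th}(x,y)>0$.
\item The map $\lambda\mapsto d_x\ell(\lambda)/\ell_x(\lambda)$ embeds $\pml(S)$ in $T_x^*\teich(S)$ as the boundary $\mathbf S_x^*$ of a convex neighbourhood of the origin.
\end{enumerate}
\end{theorem}

By the definition of $\|\cdot\|_{\Th}$, the set $\mathbf S_x^*$ is the unit sphere of the dual norm $\|\cdot\|^*$. Part (2) therefore says that $\lambda\mapsto d_x\ell(\lambda)$ is a homogeneous homeomorphism $\ml(S)\to T_x^*\teich(S)$ with
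\begin{equation}\label{conorm}
\|d_x\ell(\lambda)\|^*=\ell_x(\lambda).
\end{equation}

\subsection{Stretch maps}

An ideal triangle is the union of a compact central region and three spikes. Each spike is a copy of $[0,1]\times[0,\infty)$ with the metric $e^{-2s}du^2+ds^2$. The \emph{$e^t$-stretch} of the triangle is the identity on the central region and $(u,s)\mapsto(u,e^ts)$ on each spike.

\begin{theorem}[{Thurston \cite[Corollary~4.2]{Th} and its proof}]\label{stretch}
Let $\Lambda$ be a geodesic lamination on $(S,x)$ which contains the support of a non-zero element of $\ml(S)$, and whose complementary regions are ideal triangles. There are an analytic path $(x_t)_{t\geq0}$ in $\teich(S)$ with $x_0=x$, and $e^t$-Lipschitz homeomorphisms $(S,x)\to(S,x_t)$ homotopic to the identity, which
\begin{itemize}
\item take each leaf of $\Lambda$ to a geodesic, multiplying arc-length by $e^t$, and
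\item restrict to the $e^t$-stretch on each complementary triangle.
\end{itemize}
\end{theorem}

\subsection{The curve complex}\label{ss:complex}

We need only the \emph{curve graph}, whose vertices are the curves and whose edges join disjoint curves. It is connected when $\xi(S)\geq2$ \cite{H}.

\begin{theorem}[Ivanov, Korkmaz, Luo \cite{I,K,L1}]\label{ikl}
If $\xi(S)\geq2$ and $S\neq S_{1,2}$, every automorphism of the curve graph is induced by a homeomorphism of $S$.
\end{theorem}

For $S_{1,2}$, let $\pi$ be the quotient map by the hyperelliptic involution. The quotient is a sphere with four branch points and one puncture $\infty$, and we regard it as $S_{0,5}$. Taking preimages gives an isomorphism of curve graphs, and a homeomorphism
\[
\pi^*\colon\ml(S_{0,5})\to\ml(S_{1,2})
\]
which doubles intersection numbers (\cite[Lemma~2.1]{L1}, \cite[\S3]{L2}). Write $D_\alpha$ for the Dehn twist about $\alpha$. A curve $\bar\alpha$ on $S_{0,5}$ encloses two of the five marked points, so it is of one of two kinds.
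\begin{itemize}
\item If $\bar\alpha$ encloses two branch points, then $\pi^*\bar\alpha=2\alpha$ with $\alpha$ a non-separating curve, and $D_{\bar\alpha}^2$ lifts to $D_\alpha^4$.
\item If $\bar\alpha$ encloses a branch point and $\infty$, then $\pi^*\bar\alpha=\alpha$ is a separating curve covering $\bar\alpha$ twice, and $D_{\bar\alpha}^2$ lifts to $D_\alpha$.
\end{itemize}

\subsection{Lengths of twisted curves}

The following computation is needed only for $S_{1,2}$.

\begin{lemma}[twisted lengths]\label{twist}
Let $\alpha,\beta$ be curves with $k=i(\alpha,\beta)\geq2$, let $D=D_\alpha^{\pm1}$, and put $a=\ell_x(\alpha)$. There are constants $c\in\R$ and $c'>0$ such that
\[
\ell_x(D^m\beta)=kam+c+(c'+o(1))\,e^{-am}\qquad\text{as }m\to+\infty.
\]
\end{lemma}

\begin{proof}
Homotope $\beta$ to a closed path which, for $j=1,\dots,k$ in turn, follows a geodesic arc of length $d_j>0$ orthogonal to $\alpha$ at both ends and then moves a signed distance $s_j$ along $\alpha$. Count $s_j$ positively in the direction of the twist. Applying $D^m$ adds $am$ to every $s_j$, so $L=\ell_x(D^m\beta)$ satisfies
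\begin{align*}
2\cosh\frac L2
&=\operatorname{tr}\prod_{j=1}^k
\begin{pmatrix}\cosh\frac{d_j}2&\sinh\frac{d_j}2\\[2pt] \sinh\frac{d_j}2&\cosh\frac{d_j}2\end{pmatrix}
\begin{pmatrix}e^{(s_j+am)/2}&0\\0&e^{-(s_j+am)/2}\end{pmatrix}\\
&=e^{kam/2}\bigl(c_0+c_1e^{-am}+\dots+c_ke^{-kam}\bigr),
\end{align*}
where $c_0,\dots,c_k$ are positive and independent of $m$. Now $L=2\log(2\cosh\frac L2)+O(e^{-L})$, and $e^{-L}=O(e^{-2am})$ because $k\geq2$. The lemma follows with $c=2\log c_0$ and $c'=2c_1/c_0$.
\end{proof}

\section{The convex geometry of the unit co-norm sphere}\label{s:convex}

In this section $x$ is fixed, and we write $\ell$ and $d\ell$ for $\ell_x$ and $d_x\ell$.

\subsection{Detecting disjointness}

\begin{lemma}[disjointness]\label{disjoint}
Two non-zero measured laminations $\lambda,\mu$ satisfy $i(\lambda,\mu)=0$ if and only if
\[
\|d\ell(\lambda)+d\ell(\mu)\|^*=\|d\ell(\lambda)\|^*+\|d\ell(\mu)\|^*.
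\]
\end{lemma}

\begin{proof}
If $i(\lambda,\mu)=0$, then $\lambda+\mu$ is a measured lamination, and the equality follows from \eqref{conorm}.

Conversely, suppose that the equality holds. Write $d\ell(\lambda)+d\ell(\mu)=d\ell(\nu)$ with $\nu\in\ml(S)$, so that $\ell(\lambda)+\ell(\mu)=\ell(\nu)$. Extend the support of $\nu$ to a lamination $\Lambda$ as in Theorem~\ref{stretch}, and let $v$ be the initial velocity of $(x_t)$. Then $d\ell(\nu)(v)=\ell(\nu)$, that is,
\begin{equation}\label{tight}
d\ell(\lambda)(v)+d\ell(\mu)(v)=\ell(\lambda)+\ell(\mu).
\end{equation}

Define a function $\vartheta$ on the support of $\lambda$ as follows. In a spike, it is the angle in $[0,\pi/2]$ between the leaf and the $s$-direction. It is $\pi/2$ in the central regions and $0$ on $\Lambda$. Let $m_\lambda$ be the product of the transverse measure of $\lambda$ with arc-length, which has total mass $\ell(\lambda)$. The stretch does not expand the $u$-direction, and straightening leaves does not increase length. Hence
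\[
\ell_{x_t}(\lambda)\leq\int\bigl(e^{2t}\cos^2\vartheta+\sin^2\vartheta\bigr)^{1/2}\,dm_\lambda,
\]
with equality at $t=0$. Differentiating gives
\[
d\ell(\lambda)(v)\leq\int\cos^2\vartheta\,dm_\lambda\leq\ell(\lambda).
\]
A leaf of $\lambda$ that is not a leaf of $\Lambda$ enters a complementary triangle. There it either crosses the $s$-direction or follows it into the central region. In both cases $\vartheta>0$ on a non-empty open subset of the support, and the last inequality is strict.

The same holds for $\mu$. So \eqref{tight} forces both supports to lie in $\Lambda$, and $i(\lambda,\mu)=0$.
\end{proof}

\subsection{Distinguishing curves}

For $\lambda\in\pml(S)$, put
\[
Z(\lambda)=\{\mu\in\pml(S)\mid i(\lambda,\mu)=0\}.
\]

\begin{lemma}[characterising curves]\label{curves}
Suppose that $\xi(S)\geq2$. Then $\lambda\in\pml(S)$ is a curve if and only if
\begin{enumerate}
\item $Z(\lambda)\neq\{\lambda\}$, and
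\item $Z(\lambda)\subseteq Z(\mu)$ implies $\mu=\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be a curve and extend it to a pants decomposition $P$. As $P$ has at least two curves, (1) holds. If $Z(\lambda)\subseteq Z(\mu)$, then $\mu$ crosses no curve of $P$, so it is supported on $P$. Each curve of $P$ other than $\lambda$ is crossed by a curve in $Z(\lambda)$, so $\mu=\lambda$.

Conversely, assume (1) and (2). A minimal component $\mu$ of $\lambda$ satisfies $Z(\lambda)\subseteq Z(\mu)$, so $\lambda$ is minimal. Suppose that it is not a curve, and let $\Sigma$ be the subsurface it fills. Every minimal component of an element of $Z(\lambda)$ either has the same support as $\lambda$ or avoids the interior of $\Sigma$. If $\Sigma\neq S$, a boundary curve $\mu$ of $\Sigma$ therefore violates (2). If $\Sigma=S$, then $Z(\mu)=Z(\lambda)$ for every $\mu\in Z(\lambda)$, so (1) contradicts (2).
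\end{proof}

\subsection{Length extraction on the one-cusped torus}

In this subsection $S=S_{1,1}$. Then $\mathbf S_x^*\cong\pml(S)$ is the circle of slopes, and the curves are the rational slopes. Write $p_\alpha=d\ell(\alpha)/\ell(\alpha)\in\mathbf S_x^*$. We use three classical facts about curves $\alpha,\beta$ with $i(\alpha,\beta)=1$. Let $a,b$ be their lengths and $\angle(\alpha,\beta)$ the anticlockwise angle from $\alpha$ to $\beta$.
\begin{itemize}
\item Their commutator is parabolic, so by \cite[\S7.39]{B}
\begin{equation}\label{cusp}
\sinh\tfrac a2\,\sinh\tfrac b2\,\sin\angle(\alpha,\beta)=1.
\end{equation}
\item Each of the two arcs between $p_\alpha$ and $p_\beta$ contains $p_\gamma$ for one of the two curves $\gamma=\alpha\beta^{\pm1}$. This curve meets $\alpha$ and $\beta$ once each. Suitable lifts of $\alpha,\beta,\gamma$ bound a hyperbolic triangle with sides $a/2$, $b/2$, $\ell(\gamma)/2$ \cite[\S7.38]{B}.
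\item By Wolpert's cosine formula \cite{W}, the plane $T_x^*\teich(S)$ has an area form $\omega$ such that $\omega(d\ell(\alpha),d\ell(\beta))=\cos\angle(\alpha,\beta)$ for all such pairs.
\end{itemize}

\begin{definition}[size and depth]
A closed arc $J\subset\mathbf S_x^*$ with endpoints $p\neq q$ is \emph{short} if it lies strictly on one side of a line through the origin. Its \emph{size} $\sigma(J)$ is twice the $\omega$-area of the cone from the origin over $J$. Its \emph{depth} is
\[
\delta(J)=\max_{z\in[p,q]}\bigl(1-\|z\|^*\bigr),
\]
where $[p,q]$ is the chord. A \emph{Farey arc} is a short arc with endpoints $p_\alpha,p_\beta$, where $\alpha,\beta$ are curves with $i(\alpha,\beta)=1$.
\end{definition}

Passing to a subarc increases neither $\sigma$ nor $\delta$. For $\delta$, this is because the chord of the subarc lies between $J$ and $[p,q]$. The cone over $J$ lies between the triangle $0pq$ and its dilate by $(1-\delta(J))^{-1}$, so
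\begin{equation}\label{size}
|\omega(p,q)|\leq\sigma(J)\leq(1-\delta(J))^{-2}\,|\omega(p,q)|.
\end{equation}

\begin{lemma}[Farey arcs]\label{farey}
Let $J$ be a Farey arc with endpoints $p_\alpha,p_\beta$, and put $a=\ell(\alpha)$, $b=\ell(\beta)$. As $a+b\to\infty$,
\[
\sigma(J)\sim\frac1{ab}\qquad\text{and}\qquad\log\frac1{\delta(J)}\sim a+b.
\]
\end{lemma}

\begin{proof}
Implied constants depend only on $x$. Note that $a$ and $b$ are bounded below by the systole of $(S,x)$.

Choose $\gamma=\alpha\beta^{\pm1}$ with $p_\gamma\in J$, and put $c=\ell(\gamma)$. In the triangle above, let $A$, $B$ and $\pi-\theta$ be the angles opposite to the sides $a/2$, $b/2$ and $c/2$. The angles $\angle(\beta,\gamma)$, $\angle(\gamma,\alpha)$, $\angle(\alpha,\beta)$ are either these three or their three supplements. Any three vectors in a plane satisfy $\omega(v,w)u+\omega(w,u)v+\omega(u,v)w=0$, so
\[
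\cos\theta\;d\ell(\gamma)=\cos A\;d\ell(\alpha)+\cos B\;d\ell(\beta).
\]
As $J$ is short, $p_\alpha$ and $p_\beta$ are linearly independent. Thus $\cos\theta\neq0$ and
\[
p_\gamma=s\,p_\alpha+t\,p_\beta,\qquad s=\frac{a\cos A}{c\cos\theta},\quad t=\frac{b\cos B}{c\cos\theta}.
\]
Since $p_\gamma$ is interior to $J$, we have $s,t>0$, so the three cosines have the same sign. A triangle cannot have two obtuse angles, so $\theta<\pi/2$. By \eqref{cusp},
\[
\log(1/\theta^2)=a+b+O(1).
\]

Next, we have
\[
A+B<\theta\qquad\text{and}\qquad(a+b)\cos\tfrac\theta2\leq c\leq a+b.
\]
The first inequality says that the angle sum is less than $\pi$. The lower bound on $c$ holds in the Euclidean triangle with the same two sides and included angle, and the hyperbolic third side is longer. One of $A,B$ is less than $\theta/2$, so these inequalities give
\[
\min(a,b)\bigl(\cos\tfrac\theta2-\cos\theta\bigr)
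\leq a\cos A+b\cos B-c\cos\theta
\leq(a+b)\bigl(1-\cos\tfrac\theta2\cos\theta\bigr).
\]
The middle term is $\varepsilon c\cos\theta$, where $\varepsilon=s+t-1$. As $\theta\to0$, we obtain
\[
\frac{\theta^2}{a+b}\lesssim\varepsilon\lesssim\theta^2,
\qquad\text{and also}\qquad
\min(s,t)\gtrsim\frac1{a+b}.
\]

The function $u\mapsto1-\|(1-u)p_\alpha+up_\beta\|^*$ is concave on $[0,1]$, vanishes at both ends, and has maximum $\delta(J)$. Its value at $u$ therefore lies between $\min(u,1-u)\,\delta(J)$ and $\delta(J)$. At $u=t/(s+t)$ the value is $\varepsilon/(s+t)$, because $\|p_\gamma\|^*=1$. Hence
\[
\frac{\varepsilon}{1+\varepsilon}\leq\delta(J)\leq\frac{\varepsilon}{\min(s,t)},
\]
and so $\log(1/\delta(J))=a+b+O(\log(a+b))$. In particular $\delta(J)\to0$, and \eqref{size} gives $\sigma(J)\sim\cos\theta/(ab)\sim1/(ab)$.
\end{proof}

\begin{proposition}[length extraction]\label{extraction}
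For $p\in\mathbf S_x^*$, let $J$ range over the short arcs having $p$ as an endpoint. As $J$ shrinks to $p$,
\[
\liminf\;\sigma(J)\log\frac1{\delta(J)}=
\begin{cases}
1/\ell(\alpha)&\text{if $p=p_\alpha$ for a curve $\alpha$},\\
0&\text{otherwise}.
\end{cases}
\]
\end{proposition}

\begin{proof}
Recall that only finitely many curves have length below a given bound.

Suppose that $p=p_\alpha$, and put $a=\ell(\alpha)$. On either side of $p_\alpha$, the successive curves $\beta_m$ meeting $\alpha$ once give nested Farey arcs $J_m$, from $p_\alpha$ to $p_{\beta_m}$, which shrink to $p_\alpha$. The lengths $b_m=\ell(\beta_m)$ tend to infinity, and $|b_{m+1}-b_m|\leq a$ by the triangle inequality. Every small arc $J$ on that side satisfies $J_{m+1}\subseteq J\subseteq J_m$ for some $m$. By monotonicity and Lemma~\ref{farey}, $\sigma(J)\sim1/(ab_m)$ and $\log(1/\delta(J))\sim b_m$. The product tends to $1/a$.

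Now suppose that $p$ has irrational slope. It lies in arbitrarily small Farey arcs $I$, and the lengths $a,b$ of their end curves both tend to infinity. The point $p_\gamma$ above cuts $I$ into two Farey arcs. Let $I'$ be the one not containing $p$. The lengths of its end curves add up to at most $2(a+b)$. The smallest subarc $J$ of $I$ containing $p$ and $I'$ has $p$ as an endpoint, and
\[
0\leq\sigma(J)\log\frac1{\delta(J)}\leq\sigma(I)\log\frac1{\delta(I')}\leq(2+o(1))\,\frac{a+b}{ab}\longrightarrow0.\qedhere
\]
\end{proof}

\section{Infinitesimal rigidity of the Thurston metric}\label{s:rigidity}

Assume that $\xi(S)\geq1$. Let $f\colon T_x\teich(S)\to T_y\teich(S)$ be a linear isometry, and let $F=(f^{-1})^*\colon T_x^*\teich(S)\to T_y^*\teich(S)$ be the corresponding isometry of co-norms. By Theorem~\ref{thurston} and \eqref{conorm}, there is a unique homogeneous homeomorphism $\phi$ of $\ml(S)$ with
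\begin{equation}\label{phi}
F(d_x\ell(\lambda))=d_y\ell(\phi(\lambda))\qquad\text{and}\qquad\ell_x(\lambda)=\ell_y(\phi(\lambda)).
\end{equation}
Conversely, $\phi$ determines $f$.

A homeomorphism $h$ of $S$ satisfies $\ell_{h(z)}(h(\lambda))=\ell_z(\lambda)$ for all $z\in\teich(S)$. So if $h(x)=y$, the derivative of its action on $\teich(S)$ is a linear isometry as above, with $\phi=h$.

\subsection{Topological rigidity}

\begin{proposition}[topological rigidity]\label{topological}
If $\xi(S)\geq2$, then $\phi=\kappa h$ on $\ml(S)$ for some homeomorphism $h$ of $S$ and some constant $\kappa>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{disjoint}, $\phi$ and $\phi^{-1}$ preserve the relation $i(\lambda,\mu)=0$. By Lemma~\ref{curves}, the action of $\phi$ on $\pml(S)$ therefore restricts to an automorphism of the curve graph.

If $S\neq S_{1,2}$, Theorem~\ref{ikl} realises this automorphism by a homeomorphism $h$ of $S$, and we let $H$ be the action of $h$ on $\ml(S)$. If $S=S_{1,2}$, it realises it by a homeomorphism $\bar h$ of $S_{0,5}$, and we let $H=\pi^*\circ\bar h\circ(\pi^*)^{-1}$. In either case $H$ is a homeomorphism preserving intersection numbers. These numbers determine a measured lamination, so $H$ is homogeneous, and additive on disjoint curves. By the density of curves, $\phi$ and $H$ agree on $\pml(S)$. Thus $\phi(\lambda)=\kappa(\lambda)H(\lambda)$ for a continuous positive function $\kappa$ on $\pml(S)$.

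We now apply Pan's argument. If $\alpha$ and $\beta$ are distinct disjoint curves, then $\phi(\alpha+\beta)=\phi(\alpha)+\phi(\beta)$ by \eqref{phi} and the linearity of $F$. This reads
\[
\kappa(\alpha+\beta)\bigl(H(\alpha)+H(\beta)\bigr)=\kappa(\alpha)H(\alpha)+\kappa(\beta)H(\beta),
\]
so $\kappa(\alpha)=\kappa(\beta)$. The curve graph is connected, so $\kappa$ is constant, and
\begin{equation}\label{proportional}
\ell_x(\lambda)=\kappa\,\ell_y(H(\lambda))\qquad\text{for all }\lambda\in\ml(S).
\end{equation}
This completes the proof unless $S=S_{1,2}$.\medskip

\noindent\textbf{The $S_{1,2}$ case:} If $\bar h$ fixes $\infty$, it permutes the branch points, and so lifts to a homeomorphism $h$ of $S$ inducing $H$. Suppose instead that $\bar h$ moves $\infty$. Take a curve $\bar\alpha$ enclosing the branch point $\bar h^{-1}(\infty)$ and another branch point. Then $\bar h(\bar\alpha)$ encloses $\infty$ and a branch point. By \S\ref{ss:complex}, the corresponding curves $\alpha,\alpha'$ on $S$ satisfy
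\[
H(2\alpha)=\alpha'\qquad\text{and}\qquad H\circ D_\alpha^4=D_{\alpha'}^{\pm1}\circ H,
\]
and $\alpha'$ is separating. Choose a curve $\beta$ with $i(\alpha,\beta)\geq2$. Then $H(\beta)$ is a multiple of a curve which crosses $\alpha'$, and so crosses it at least twice. By \eqref{proportional},
\[
\ell_x(D_\alpha^{4m}\beta)=\kappa\,\ell_y(D_{\alpha'}^{\pm m}H(\beta))\qquad\text{for all }m.
\]
Expand both sides by Lemma~\ref{twist}. The affine terms in $m$ must agree, and then so must the exponential ones, which gives $4\ell_x(\alpha)=\ell_y(\alpha')$. But \eqref{proportional} also gives $2\ell_x(\alpha)=\kappa\,\ell_y(\alpha')$, so $\kappa=1/2$. As $\bar h^{-1}$ moves $\infty$ too, the same argument applied to $f^{-1}$ gives $\kappa^{-1}=1/2$. This is a contradiction.
\end{proof}

\subsection{Geometric rigidity}

\begin{proposition}[geometric rigidity]\label{geometric}
The linear isometry $f$ is the derivative of an extended mapping class taking $x$ to $y$.
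\end{proposition}

\begin{proof}
\textbf{The $\xi(S)\geq2$ case:} Take $h$ and $\kappa$ from Proposition~\ref{topological}, and put $z=h^{-1}(y)$. Then $\ell_x=\kappa\,\ell_z$, so one of $d_{\Th}(x,z)$ and $d_{\Th}(z,x)$ is non-positive. By Theorem~\ref{thurston}, $x=z$. Hence $\kappa=1$ and $\phi=h$, as required.\medskip

\noindent\textbf{The $S_{1,1}$ case:} The map $F$ preserves depths. Being a linear isomorphism of planes, it multiplies all sizes by one constant $\kappa>0$. By Proposition~\ref{extraction}, it induces a bijection $\gamma\mapsto\gamma'$ of the set of curves, with $\ell_x(\gamma)=\kappa\,\ell_y(\gamma')$. McShane's identity \cite{M} states that
\[
\sum_\gamma\frac1{1+e^{\ell_z(\gamma)}}=\frac12\qquad\text{for every }z\in\teich(S_{1,1}).
\]
The summand is strictly decreasing in the length, so $\kappa=1$.

Let $\alpha$ be a shortest curve on $(S,x)$, and $\beta$ a shortest curve among the others. They meet exactly once, by the following classical surgery. If they met more than once, some arc of $\beta\setminus\alpha$ would have length at most $\ell_x(\beta)/2$. It would join the two sides of $\alpha$, since on a torus all crossings have the same sign. Closing it up by a subarc of $\alpha$ of length at most $\ell_x(\alpha)/2$, and straightening the corners, would give a curve that crosses $\alpha$ and is shorter than $\beta$.

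The curves $\alpha',\beta'$ have the same minimising property on $(S,y)$, so they also meet once. By \eqref{cusp}, the two pairs cross at equal or supplementary angles. The Fuchsian groups of $x$ and $y$ are thus generated by congruent pairs of translations. So there is an isometry $(S,x)\to(S,y)$ taking $\alpha,\beta$ to $\alpha',\beta'$.

Composing with its inverse, we may assume that $x=y$ and that $F$ fixes $p_\alpha$ and $p_\beta$. If $\alpha$ and $\beta$ are not orthogonal, then $\omega(p_\alpha,p_\beta)\neq0$ and $F$ is the identity. If they are orthogonal, the reflection in $\alpha$ is an isometry of $(S,x)$ which fixes $p_\alpha$ and reverses $\omega$. Composing with it if necessary, we may assume that $\det F=1$. Then $F$ is unipotent and preserves a norm, so it is again the identity.\medskip

\noindent\textbf{The $S_{0,4}$ case:} The surfaces $S_{1,1}$ and $S_{0,4}$ are the quotients of $\R^2\setminus\Z^2$ by the groups $\{z\mapsto z+w\}$ and $\{z\mapsto\pm z+2w\}$, where $w\in\Z^2$. Both are regular covers of the orbifold obtained from the group $\{z\mapsto\pm z+w\}$. The covering transformations fix every curve, and so act trivially on Teichm\"uller space. Both Teichm\"uller spaces are therefore identified with that of the orbifold. The resulting diffeomorphism $\teich(S_{1,1})\to\teich(S_{0,4})$ doubles the length of the curve of each slope, so it preserves the Thurston norm. It also commutes with $\mathrm{GL}_2(\Z)$, the extended mapping class group of $S_{1,1}$, which acts on both surfaces. This case thus follows from the previous one.
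\end{proof}

\subsection{Infinitesimal rigidity}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\xi(S)=0$, then $\teich(S)$ is a point, so assume that $\xi(S)\geq1$. We saw after \eqref{phi} that an isometry $(S,x)\to(S,y)$ induces an isometry of tangent spaces.

Conversely, let $f\colon T_x\teich(S)\to T_y\teich(S)$ be an isometry. After a translation, $f(0)=0$. The map $f$ is also an isometry for the symmetric norms $\|v\|_{\Th}+\|-v\|_{\Th}$. By the Mazur--Ulam theorem \cite{MU}, a bijective isometry between real normed spaces is affine, so $f$ is linear. By Proposition~\ref{geometric}, it is the derivative of an extended mapping class taking $x$ to $y$. In particular, $(S,x)$ and $(S,y)$ are isometric.
\end{proof}

\end{document}
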